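\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\bmax}{\beta_{\max}}

\begin{document}

\title{A Short Proof of the Skew Brownian Limit\\ of the ALPS Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Annealed Leap-Point Sampler (ALPS) is an MCMC algorithm which changes mode
at very cold temperatures. The paper~\cite{RRT} showed that its rescaled
temperature process converges to skew Brownian motion as the dimension grows.
We give a short proof of this theorem, in which one explicit test function
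handles the interior, the reflecting ends and the mode-jumping point together.
We also make explicit a regularity condition on the temperature ladder which
the original statement leaves out. It holds for the target families treated
in~\cite{RRT}, and we show that the theorem is false if it is dropped.
\end{abstract}

\section{Introduction}

Markov chain Monte Carlo (MCMC) algorithms have difficulty with targets whose
mass is split between distant modes. Simulated tempering~\cite{MP} responds by
letting the chain visit flattened powers of the target. The Annealed
Leap-Point Sampler (ALPS) of~\cite{ALPS} visits sharpened powers instead,
since nearly Gaussian peaks are easy to jump between. Its cost is then governed
by the time needed to travel up and down the ladder of temperatures.

Such costs are often found from {\it diffusion limits} as the dimension
$d\to\infty$. This was done for random-walk Metropolis in~\cite{RGG}, and for
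tempering in~\cite{ARR,RR}. For a ``vanilla'' version of ALPS with two modes,
Roberts, Rosenthal and Tawn~\cite[Theorem~4]{RRT} identified the limit as
{\it skew Brownian motion} on an interval with reflecting ends. Their proof
imports the diffusion limit of~\cite{RR} within each mode, and transforms it by
It\^o's formula. It then expands the generator separately at the mode-jumping
point and at the ends. At the ends the process has to be modified, and an
appendix on occupation times is needed to undo the modification.

In this paper we prove the theorem (Theorem~\ref{thm:skew}) without any of
these steps. Given a test function $f$ for the limiting generator $G$, we do
not apply the generator $G^{(d)}$ of the chain to $f$. Instead we {\it solve}
the equation $G^{(d)}F\approx Gf$ for $F$, which only requires summing twice.
The two sums are Riemann sums for the two integrals that recover $f$ from $Gf$.
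Hence $F\approx f$, and the theorem follows from the standard generator
criterion. The only input about the algorithm is the limit of its step sizes
and acceptance rates (Theorem~\ref{thm:ladder}), which we also prove.

These two limits are needed along a ladder which grows with $d$. They are used
in that way in~\cite{RRT}, but no hypothesis there guarantees them. We
therefore state one, namely~\eqref{reg} below. It is automatic for bounded
ladders, and it holds for all ladders in both cases of the complexity
result~\cite[Corollary~5]{RRT}. Without it the conclusion can fail, even with
the intended choice $\bmax\sim d$ (Proposition~\ref{prop:counter}).

Our tools have well-known origins. Adjusting the test function is allowed by
the Trotter--Kurtz theorem~\cite{EK}. The closest uses that we know of
are~\cite{EFJP,FFG}, which add corrections to deal with the boundary behaviour
of random walks, and~\cite{FL}, which solves a discrete resolvent equation for
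a walk among conductances. Summing twice is the classical scale and speed
calculation for birth--death chains. Skew Brownian motion was obtained from a
walk perturbed at one site in~\cite{HS}; see~\cite{Pil} for a recent survey.
Given Theorem~\ref{thm:ladder}, one could also appeal to the invariance
principles of~\cite{Stone,ALW}. That would move the convergence argument into
their much longer proofs, and we do not use them.

\section{The ALPS Algorithm}

We work with the vanilla algorithm of~\cite{RRT}. The target is a mixture
$\pi=w_1g_1+w_2g_2$ of two densities on $\R^d$, called the {\it modes}, with
positive weights $w_1+w_2=1$. For $\beta\ge1$, let $g_j^\beta$ be the
probability density proportional to $[g_j(x)]^\beta$. The algorithm uses a
{\it ladder} of inverse-temperatures
\[
1=\beta_0<\beta_1<\cdots<\beta_k=\bmax ,
\]
where $k$ and the rungs $\beta_i$ depend on $d$. Mixing is taken to be
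immediate within a mode, and also between modes at $\bmax$. Thus one iteration
from mode $j$ and rung $i$ runs as follows.
\begin{enumerate}
\item If $i=k$, redraw $j$ with probabilities $w_1,w_2$. Otherwise keep $j$.
\item Draw a fresh state $x\sim g_j^{\beta_i}$.
\item Propose $i'=i\pm1$, each with probability $1/2$. Reject if
$i'\notin\{0,\ldots,k\}$, and otherwise accept with probability
$\min[1,\,g_j^{\beta_{i'}}(x)/g_j^{\beta_i}(x)]$.
\end{enumerate}
After averaging over $x$, a proposal between rungs $i$ and $i+1$ in mode $j$ is
accepted with the same probability in either direction, namely
\begin{equation}\label{adef}
a_{j,i}\ =\ \int\min\big[g_j^{\beta_i}(x),\,g_j^{\beta_{i+1}}(x)\big]\,dx\ >\ 0,
\qquad 0\le i<k .
\end{equation}
So the pair $(j,i)$ is a Markov chain, in which the two states with $i=k$ can
be merged into one.

\section{Assumptions}\label{sec:ass}

As in~\cite{RRT}, each mode has iid coordinates,
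$g_j(x)=\prod_{m=1}^d\gbar_j(x_m)$, for a fixed density $\gbar_j$ whose powers
$\beta\ge1$ are integrable. The {\it Proportionality Condition} requires
constants $r_j>0$ and a positive $C^1$ function $I_0$ with
\begin{equation}\label{prop}
\Var_{x\sim\gbar_j^\beta}\big(\log\gbar_j(x)\big)\ =\ I_0(\beta)/r_j,
\qquad j=1,2 .
\end{equation}
For a fixed $\ell_0>0$, the rungs are given by
\begin{equation}\label{ladder}
\beta_{i+1}=\beta_i+\ell(\beta_i)/\sqrt d,
\qquad\text{where}\quad \ell=\ell_0\,I_0^{-1/2}.
\end{equation}
We suppose that $k\to\infty$ as $d\to\infty$. This is automatic if $\bmax$
stays away from~1, since $\ell$ is bounded near~1.

Finally, the {\it Regularity Condition} says that $\ell$ changes little from
one rung to the next:
\begin{equation}\label{reg}
\max_{0\le i<k}\ \sup_{\beta_i\le\beta\le\beta_{i+1}}
\left|\frac{\ell(\beta)}{\ell(\beta_i)}-1\right|\ \to\ 0
\qquad\text{as } d\to\infty .
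\end{equation}

\begin{remark}\label{rem:reg}
Condition~\eqref{reg} holds in each of the following cases.

(a) The supremum of $|\ell'|$ on $[1,\bmax]$ is $o(\sqrt d)$. This suffices by
the mean value theorem. It covers {\it every} target when $\bmax$ is bounded or
grows slowly enough. It also covers {\it every} $\bmax$ for the Exponential
Power Family $\gbar_j(x)\propto e^{-\kappa_j|x|^{r_j}}$, where
$\ell(\beta)=\ell_0\beta$.

(b) The function $\beta^2I_0(\beta)$ has a finite positive limit as
$\beta\to\infty$, and $\bmax$ is arbitrary. This includes the asymptotically
Gaussian modes of~\cite[Corollary~5(b)]{RRT}. Here $\ell(\beta)/\beta$ is
continuous with a finite positive limit. So $\beta_{i+1}/\beta_i\to1$ uniformly
in $i$, and $\log\ell(\beta)$ is a uniformly continuous function of
$\log\beta$, which gives~\eqref{reg}.
\end{remark}

\section{Main Results}

We first state the results, leaving their proofs to Section~\ref{sec:proofs}.
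With $\Phi$ the standard normal distribution function, put
\begin{equation}\label{hs}
h(\beta)=\int_1^\beta\frac{du}{\ell(u)},
\qquad
s_j=\left[2\,\Phi\left(-\frac{\ell_0}{2\sqrt{r_j}}\right)\right]^{1/2}.
\end{equation}
(The display defining $s_j$ in~\cite{RRT} has $r_j^{1/2}$ in place of
$r_j^{-1/2}$. The value in~\eqref{hs} is the one used in the proof there.)

\begin{theorem}\label{thm:ladder}
Assume \eqref{prop}, \eqref{ladder} and \eqref{reg}. Then as $d\to\infty$,
uniformly over $0\le i<k$ and $j=1,2$,
\begin{equation}\label{limits}
\sqrt d\,\big[h(\beta_{i+1})-h(\beta_i)\big]\to1
\qquad\text{and}\qquad
a_{j,i}\to s_j^2 .
\end{equation}
\end{theorem}

Next we rescale the chain. Set
\[
\lambda=d\,h(\bmax)^2,\qquad y_i=\frac{h(\beta_i)}{h(\bmax)},\qquad
x_1(y)=\frac{1-y}{s_1},\qquad x_2(y)=-\frac{1-y}{s_2}.
\]
Perform the iterations at the times of an independent Poisson process of rate
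$\lambda$, and let $W^{(d)}_t=x_j(y_i)$ when the chain is in mode $j$ at rung
$i$ at time $t$. This is the process $W^{(d)}$ of~\cite{RRT}, with the
successive transformations used there composed into one. It is a Markov chain
on a finite subset $E_d$ of $E=[-1/s_2,\,1/s_1]$. The point $0$ corresponds to
$\bmax$, and the two ends of $E$ correspond to $\beta=1$.

\begin{theorem}\label{thm:skew}
Let $W$ be skew Brownian motion on $E$, reflected at both ends, whose
excursions from $0$ are positive and negative with probabilities in the ratio
$w_1s_1:w_2s_2$. Suppose that $k\to\infty$ and that \eqref{limits} holds
uniformly, as is the case under the assumptions of Section~\ref{sec:ass}. If
$W_0^{(d)}$ converges in law to $W_0$, then $W^{(d)}$ converges weakly to $W$
in the Skorokhod topology as $d\to\infty$.
\end{theorem}

\section{Computational Complexity}

The limit $W$ is free of $d$, and one unit of its time corresponds to $\lambda$
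iterations. Suppose that $\bmax$ is of order $d$, as recommended
in~\cite{ALPS}, and that we are in the situation of Remark~\ref{rem:reg}(b),
which includes the Exponential Power Family. Then $h(\bmax)$ is of order
$\log d$, so $\lambda$ is of order $d\,[\log d]^2$. Thus
Theorem~\ref{thm:skew} supplies the limit from which the complexity bound
of~\cite[Corollary~5]{RRT} is deduced, in both of its cases.

\begin{remark}[More than two modes]
The proofs below apply unchanged when $j$ ranges over $1,\ldots,J$. The space
$E$ is then a star with arms of lengths $1/s_j$, and $x_j(y)$ is the point of
arm $j$ at distance $(1-y)/s_j$ from the centre. The conditions~\eqref{fj}
become those for Walsh's Brownian motion (see e.g.~\cite{BP}) with reflecting
ends and arm probabilities proportional to $w_js_j$. That process is therefore
the limit. An extension of this kind was anticipated in~\cite[Remark~3]{RRT}.
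\end{remark}

\section{Theorem Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:ladder}}

The limiting acceptance rate is known at a fixed temperature~\cite{ARR,RR}. To
get it uniformly we use the Hellinger transform, a standard device from the
theory of statistical experiments~\cite{LeCam}.

It is enough to prove~\eqref{limits} for fixed $j$ along an arbitrary sequence
$i=i(d)$. Let $\Delta=\ell(\beta_i)/\sqrt d$ and
$\rho(t)=\ell(\beta_i)/\ell(\beta_i+t\Delta)$. By~\eqref{reg}, $\rho\to1$
uniformly on $[0,1]$. The first limit follows, because
$\sqrt d\,[h(\beta_{i+1})-h(\beta_i)]=\int_0^1\rho(t)\,dt$.

For the second, write $p=g_j^{\beta_i}$, $q=g_j^{\beta_{i+1}}$ and
$\sigma=\ell_0/\sqrt{r_j}$. On the set $\{g_j>0\}$ define
\[
L=\log\frac qp=\Delta\sum_{m=1}^d\log\gbar_j(x_m)+\text{constant},
\qquad
\psi(t)=\log\int p\,e^{tL}\,dx\quad(0\le t\le1).
\]
Then $\psi$ is continuous, with $\psi(0)=\psi(1)=0$. For $0<t<1$, $\psi''(t)$
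is the variance of $L$ under the density proportional to $p\,e^{tL}$, which is
$g_j^{\beta_i+t\Delta}$. So by \eqref{prop} and \eqref{ladder},
\[
\psi''(t)=d\,\Delta^2\,I_0(\beta_i+t\Delta)/r_j=\sigma^2\rho(t)^2\ \to\ \sigma^2
\]
uniformly, and hence $\psi(t)\to\sigma^2t(t-1)/2$.

Now let $\E$ denote expectation under the probability density
$e^{-\psi(1/2)}\sqrt{pq}$. For $|t|\le1/2$,
\[
\E\,e^{tL}=e^{\psi(1/2+t)-\psi(1/2)}\ \to\ e^{\sigma^2t^2/2}.
\]
Convergence of moment generating functions in a neighbourhood of $0$ implies
convergence in law~\cite{Curtiss}. So $L$ converges in law to $\sigma Z$, with
$Z$ standard normal. Since $\min(p,q)=\sqrt{pq}\,e^{-|L|/2}$, we conclude that
\[
a_{j,i}=e^{\psi(1/2)}\,\E\,e^{-|L|/2}
\ \to\ e^{-\sigma^2/8}\,\E\,e^{-\sigma|Z|/2}
=2\,\Phi(-\sigma/2)=s_j^2 . \eqno\square
\]

\subsection{Proof of Theorem~\ref{thm:skew}}

\subsubsection{Method of Proof: Generators}

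We rely on two textbook facts, whose counterparts are also the starting point
in~\cite{RRT}.

First, $W$ is the Feller process on $E$ with generator $Gf=\frac12f''$ (see
\cite{Lejay} or \cite[Chapter~VII]{RY}). Its domain $\D$ consists of the
continuous $f$ which are $C^2$ on $[-1/s_2,0]$ and on $[0,1/s_1]$ and satisfy
\[
f''(0+)=f''(0-),\qquad w_1s_1f'(0+)=w_2s_2f'(0-),\qquad
f'(-1/s_2)=f'(1/s_1)=0 .
\]

The second is the Trotter--Kurtz criterion
\cite[Theorem~6.1 of Chapter~1 and Theorem~2.11 of Chapter~4]{EK}. Let $W$ be
any Feller process on a compact metric space $E$, with generator $(G,\D)$. Let
$W^{(d)}$ be Markov chains on finite sets $E_d\subset E$, with generators
$G^{(d)}$, such that $W^{(d)}_0$ converges in law to $W_0$. Then $W^{(d)}$
converges weakly to $W$ in the Skorokhod topology, provided that for each
$f\in\D$ there are functions $F=F^{(d)}:E_d\to\R$ with
\begin{equation}\label{goal}
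\max_{E_d}\big|G^{(d)}F-Gf\big|\to0
\qquad\text{and}\qquad
\max_{E_d}|F-f|\to0 .
\end{equation}

\subsubsection{Construction of $F$}

Fix $f\in\D$. For $0\le y\le1$ let $f_j(y)=f(x_j(y))$ and
$u_j(y)=Gf(x_j(y))=\frac12s_j^2f_j''(y)$. The conditions on $f'$ read
$f_j'(0)=0$ and $\sum_jw_js_j^2f_j'(1)=0$. Therefore
\begin{equation}\label{fj}
f_j'(y)=\frac{2}{s_j^2}\int_0^yu_j(z)\,dz,
\qquad\qquad
\sum_jw_j\int_0^1u_j(z)\,dz=0 .
\end{equation}

For a function $F$ on $E_d$, write $F_j(i)=F(x_j(y_i))$ and
\[
Q_j(i)=\frac\lambda2\,a_{j,i}\,\big[F_j(i+1)-F_j(i)\big]\quad(0\le i<k),
\qquad Q_j(-1)=0 .
\]
By the description of the chain in Section~2,
\begin{equation}\label{gen}
G^{(d)}F(x_j(y_i))=Q_j(i)-Q_j(i-1)\quad(0\le i<k),
\qquad
G^{(d)}F(0)=-\sum_jw_jQ_j(k-1).
\end{equation}
We define $F$ by copying~\eqref{fj}. That is, we set $F(0)=f(0)$, and fix all
the increments of $F$ by requiring
\begin{equation}\label{Fdef}
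Q_j(i)=\sum_{m=0}^i\big[u_j(m/k)-c\big],
\qquad\text{where}\quad
c=\frac1{k+1}\sum_jw_j\sum_{m=0}^ku_j(m/k).
\end{equation}

\subsubsection{Verification of~\eqref{goal}}

All the $o(1)$ terms below are uniform in $i$ and $j$. Summing the first limit
in~\eqref{limits} gives $\sqrt d\,h(\beta_i)=i\,(1+o(1))$, so
\[
\lambda/k^2\to1\qquad\text{and}\qquad y_i=i/k+o(1).
\]
Also $c\to0$, since $c$ is a Riemann sum for the second expression
in~\eqref{fj}.

By \eqref{gen} and \eqref{Fdef}, for $i<k$ we have exactly
\[
G^{(d)}F(x_j(y_i))=u_j(i/k)-c .
\]
The same holds for $i=k$. Indeed, the choice of $c$ makes
$\sum_jw_j\,[Q_j(k-1)+u_j(1)-c]=0$, and $u_j(1)=Gf(0)$ for every $j$. As $u_j$
is uniformly continuous, $u_j(i/k)-c=u_j(y_i)+o(1)$. This is the first half
of~\eqref{goal}.

Next, by \eqref{Fdef}, the second limit in \eqref{limits}, and \eqref{fj},
\[
k\,\big[F_j(i+1)-F_j(i)\big]
=\frac{2k^2}{\lambda\,a_{j,i}}\cdot\frac1k\sum_{m=0}^i\big[u_j(m/k)-c\big]
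=\frac2{s_j^2}\int_0^{i/k}u_j(z)\,dz+o(1)
=f_j'(i/k)+o(1).
\]
Summing once more, starting from $F_j(k)=f_j(1)$, gives
\[
F_j(i)=f_j(1)-\frac1k\sum_{m=i}^{k-1}f_j'(m/k)+o(1)
=f_j(i/k)+o(1)=f_j(y_i)+o(1).
\]
This is the second half of~\eqref{goal}, and the theorem is proved.
\hfill$\square$

\section{Appendix: A Ladder with Bottlenecks}

Nothing above depends on this appendix. Its purpose is to show that the
Regularity Condition cannot simply be omitted. The idea is to hide a sharp
phase transition between the last two rungs.

\begin{proposition}\label{prop:counter}
Let $\ell_0=r_1=r_2=1$. There are a continuous (unbounded) density $\gbar$ and
ladders with $\bmax/d\to1$ for which the following holds. With $\gbar_1$ and
$\gbar_2$ translates of $\gbar$, all the assumptions of Section~\ref{sec:ass}
other than~\eqref{reg} are satisfied, but $W^{(d)}$ does not converge to skew
Brownian motion, whatever the initial laws.
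\end{proposition}

\begin{proof}
For $n\ge0$ let $T_n$ be a triangular function supported in $[n,n+1]$, of
height $e^{v_n}$ and base $e^{-v_nb_n}$. Here $v_0=b_0=0$, and the other
$v_n,b_n>0$ will be chosen below. If $\gbar$ is proportional to a sum of these
functions, then the integral of $[\gbar(x)]^\beta$ is $M(\beta)/(\beta+1)$
times the $\beta$th power of a constant, where
$M(\beta)=\sum_ne^{v_n(\beta-b_n)}$. Hence
\[
I_0(\beta)=(\beta+1)^{-2}+(\log M)''(\beta).
\]
The last term is the variance of a random variable with values among the $v_n$.
In particular $\ell(\beta)\le\beta+1$. So for $d\ge2$, the first rung
of~\eqref{ladder} which exceeds $d$ is less than $d+2\sqrt d$. Call $(d,k)$ a
{\it bottleneck} if, in dimension $d$,
\begin{equation}\label{neck}
d<\beta_k<d+2\sqrt d
\qquad\text{and}\qquad
d\,h(\beta_k)^2\,a_{1,k-1}<1/d .
\end{equation}

Let $n\ge1$, and suppose that $(4^m,k_m)$ is a bottleneck for
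$T_0+\cdots+T_{n-1}$ whenever $1\le m<n$. Put $d=4^n$. Let $k_n$ be the index
of the first rung above $d$ for this sum, and fix $b_n$ strictly between $d$
and that rung. Now add $T_n$ to the sum, and let $v=v_n\to\infty$.

Locally uniformly in $\beta<b_n$, the new term of $M$ and its derivatives tend
to zero. So on this range $\ell$ converges to its old value, and the tempered
densities converge in $L^1$ to the old ones. The earlier bottlenecks involve
only rungs below $4^n$, so they survive for large $v$. Likewise, in dimension
$d$ the rungs $\beta_0,\ldots,\beta_{k_n}$ converge to their old values. Thus
$\beta_{k_n-1}$ and $\beta_{k_n}$ remain on opposite sides of $b_n$ and bounded
away from it. For some $\delta>0$, the first coordinate therefore lies in the
support of $T_n$ with probability $O(e^{-\delta v})$ at $\beta_{k_n-1}$, and
with probability $1-O(e^{-\delta v})$ at $\beta_{k_n}$. By~\eqref{adef},
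$a_{1,k_n-1}=O(e^{-\delta v})$. Meanwhile $I_0\le1+v^2$ for large $v$, so
$h(\beta_{k_n})=O(v)$. Hence $(4^n,k_n)$ is a bottleneck for all large $v$. Fix
such a $v_n$, large enough that also $e^{v_n(4^n-b_n)}\le2^{-n}$.

Let $\gbar$ be proportional to the full sum. By the last requirement, the
series for $M$ converges locally uniformly in the complex plane. So $I_0$ is
smooth and positive, and the inequalities~\eqref{neck} pass to the limit in
non-strict form. Take $k=k_n$ when $d=4^n$. For other $d$, stop the ladder at
its first rung above $d$. Then $\bmax/d\to1$.

When $d=4^n$, the chain $W^{(d)}$ leaves $0$ at rate
$\lambda a_{1,k-1}/2\le1/(2d)$. It can change sign only by passing through $0$.
So it takes both signs before time~1 with probability at most $1/(2d)$. Skew
Brownian motion does this with positive probability, and the paths which do so
form an open set in the Skorokhod topology. By the Portmanteau theorem, weak
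convergence fails.
\end{proof}

\end{document}
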